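\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ER}{ER}

\begin{document}

\title{Canonical Ramsey numbers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the canonical Ramsey theorem of Erd\H{o}s and Rado, every edge colouring of a large enough complete graph $K_N$ has a monochromatic, rainbow or lexicographic copy of the cycle $C_n$. The least such $N$ was known to lie between $2^{\Omega(n)}$ and $2^{O(n\log n)}$ for odd $n$, and to be polynomial for even $n$. We show that it is $2^{n/2+O(\log n)}$ for odd $n$ and $\Theta(n^2)$ for even $n$. This determines the canonical Ramsey numbers of odd cycles up to a polynomial factor, and those of even cycles up to a constant factor. We obtain the same precision for every prescribed lexicographic pattern.
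\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every theorem of Ramsey type comes with a quantitative question: how large must a structure be before the promised order appears? We study this question for edge colourings of complete graphs in which there is no limit on the number of colours. Monochromatic subgraphs can then be avoided altogether, and one has to allow three kinds of colour pattern.

\begin{definition}[Canonical copies]\label{def:canonical}
Let $\sigma$ be an ordering of the vertices of a graph $H$. A copy of $H$ in an edge-coloured graph is \emph{$\sigma$-canonical} if it is
\begin{enumerate}[label={\rm(\roman*)}]
\item \emph{monochromatic}: all its edges have the same colour;
\item \emph{rainbow}: no two of its edges have the same colour; or
\item \emph{$\sigma$-lexicographic}: two of its edges have the same colour precisely when they have the same first endpoint in the ordering $\sigma$.
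\end{enumerate}
\end{definition}

One may either accept any ordering of $H$ or prescribe the ordering in advance. This leads to the following parameters.

\begin{definition}[Canonical Ramsey numbers]\label{def:numbers}
The \emph{Erd\H{o}s--Rado number} $\ER(H)$ is the least $N$ such that every edge colouring of $K_N$ contains a copy of $H$ that is $\sigma$-canonical for some $\sigma$. For a given ordering $\sigma$, we write $\ER(H,\sigma)$ for the least $N$ such that every edge colouring of $K_N$ contains a $\sigma$-canonical copy of $H$. Finally, $\ER^*(H):=\max_\sigma\ER(H,\sigma)$.
\end{definition}

Thus $\ER(H)\le\ER(H,\sigma)\le\ER^*(H)$. In the language of Alvarado, Kohayakawa, Morris and Mota~\cite{AKMM}, the numbers $\ER(H)$ and $\ER^*(H)$ record when $K_N$ acquires the weak $H$-canonical Ramsey property and the $H$-canonical Ramsey property, respectively. All these numbers are finite by the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER}. For cliques, Lefmann and R\"odl~\cite{LR} proved that
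\[
2^{\Omega(n^2)}\le\ER(K_n)\le2^{O(n^2\log n)},
\]
and it is a well-known open problem whether the logarithm in the exponent is needed.

\subsection{Canonical Ramsey numbers of sparse graphs}\label{sec:sparse graphs}

Gishboliner, Milojevi\'c, Sudakov and Wigderson~\cite{GMSW} extended this line of research to sparse graphs. They found that the growth of $\ER(H)$ depends drastically on whether $H$ is bipartite.

\begin{theorem}[Gishboliner--Milojevi\'c--Sudakov--Wigderson~\cite{GMSW}]\label{thm:GMSW}
There are constants $c,C>0$ such that the following holds for every $d$-regular graph $H$ on $n$ vertices. If $H$ has chromatic number $2$, then $n^{cd}\le\ER(H)\le n^{Cd}$. If $H$ has chromatic number $q\ge3$, then
\[
2^{cn}\le\ER(H)\le n^{Cdqn}.
\]
\end{theorem}

For non-bipartite graphs of bounded degree, there is again a logarithmic gap in the exponent. Sometimes the upper bound is the truth. Write $R_k(H)$ for the $k$-colour Ramsey number of $H$. A recent result of OpenAI (see the introduction of~\cite{GHMS}) states that $R_k(K_3)\ge k^{(1/3-o(1))k}$. If $H$ consists of $n/3$ disjoint triangles, then every lexicographic copy of $H$ has $2n/3$ colours, and hence $\ER(H)\ge R_{2n/3-1}(K_3)=2^{\Omega(n\log n)}$. So the logarithm cannot be removed in general, even for $2$-regular graphs.

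It is pointed out in~\cite{GMSW} that sharper estimates for particular classes of graphs are desirable. The first connected case of Theorem~\ref{thm:GMSW} is that of cycles. Here the proofs in~\cite{GMSW} give $\ER(C_n)=O(n^{70})$ for even $n$ and
\[
2^{(n-1)/2}<\ER(C_n)\le(8n^6)^{6n}
\]
for odd $n$. We are not aware of any better upper bounds.

\subsection{Canonical Ramsey numbers of odd and even cycles}\label{sec:results}

Our main theorem closes the gap in the exponent for odd cycles and also identifies the base of the exponential. Let $r(\sigma)$ denote the number of colours on a $\sigma$-lexicographic copy of $C_n$. As $\sigma$ varies, $r(\sigma)$ has minimum $\lceil n/2\rceil$ and maximum $n-1$. We show that each of these colours costs a factor of two.

\begin{theorem}\label{thm:odd}
There is a constant $C>0$ such that for every odd $n\ge3$ and every ordering $\sigma$ of $V(C_n)$,
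\[
(n-1)\,2^{r(\sigma)-2}<\ER(C_n,\sigma)\le Cn^{11}\,2^{r(\sigma)}.
\]
Moreover, for odd $n$ we have
\[
\ER(C_n)=2^{n/2+O(\log n)}\qquad\text{and}\qquad\ER^*(C_n)=2^{n+O(\log n)}.
\]
\end{theorem}

\begin{remark}
We have not optimised the exponent $11$, and we do not determine the correct polynomial factor. As $\ER^*(C_n)\ge R_{n-2}(C_n)$, matching the lower bound up to a constant would in particular give $R_{n-2}(C_n)=O(n2^n)$, which we are unable to prove.
\end{remark}

For even cycles we find the order of magnitude, and it does not depend on the ordering.

\begin{theorem}\label{thm:even}
There is a constant $C>0$ such that for every even $n\ge4$,
\[
(n/2-1)^2<\ER(C_n)\le\ER^*(C_n)\le Cn^2.
\]
\end{theorem}

Theorem~\ref{thm:odd} has content even for colourings with fewer than $n$ colours, and its proof yields the following bound on classical Ramsey numbers. For $k\le n$ the bound is of the form $2^kn^{O(1)}$.

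\begin{proposition}\label{prop:multicolour}
If $k\ge1$ and $n=2\ell+1\ge3$, then $R_k(C_n)\le\big\lceil6kn\,2^k(6k^2n)^{k/\ell}\big\rceil$.
\end{proposition}

\subsection{Related works}\label{sec:related}

A conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} asserts that $R_k(C_n)=2^{k-1}(n-1)+1$ for odd $n>3$. Jenssen and Skokan~\cite{JS} proved this for $n$ large in terms of $k$, whereas Day and Johnson~\cite{DJ} disproved it for $k$ large in terms of $n$. Canonical Ramsey numbers involve the range where $k$ and $n$ are comparable. Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om~\cite{ACJMR} showed that $R_k(C_{2\ell+1})\le(4\ell-2)^kk^{k/\ell}+1$ for all $k$ and $\ell$. This is stronger than Proposition~\ref{prop:multicolour} for fixed $\ell$ and large $k$, but it is $2^{\Theta(n\log n)}$ in our range.

For paths, it is shown in~\cite{GMSW} that the Erd\H{o}s--Rado number is quadratic up to a factor of inverse Ackermann type. This builds on work of Jamison, Jiang and Ling~\cite{JJL}, Wagner~\cite{W} and Loh and Sudakov~\cite{LS}. Sharp bounds in off-diagonal and multipartite settings were recently obtained by Gvozdi\'c, Hunter, Milojevi\'c and Sudakov~\cite{GHMS}. In another direction, one can fix $H$ and make the host graph sparse. Kam\v{c}ev and Schacht~\cite{KS} located the threshold for canonical cliques in random graphs, and Alvarado, Kohayakawa, Morris and Mota~\cite{AKMM} did so for even cycles up to a logarithmic factor.

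\subsection{Proof components}\label{sec:components}

Our starting point is the key idea of~\cite{AKMM}: suitably coloured paths can be used to \emph{focus} an unbounded palette onto short lists, after which a Ramsey theorem for list colourings takes over. From that paper we also adapt the layered construction of paths, the rainbow focused graph, and the use of heavy colours and orientations to find all lexicographic cycles at once. Our Ramsey theorem for list colourings (Lemma~\ref{lem:list Ramsey}) rests on the weighting argument of~\cite{ACJMR}. Finally, in Section~\ref{sec:sparse proof} we join directed paths by means of `rogue' edges, an approach developed for rainbow paths in~\cite{W,LS,GMSW}.

\subsubsection*{Organisation}
Section~\ref{sec:prelims} contains notation and some simple tools, and Section~\ref{sec:lower} gives the lower bounds. In Section~\ref{sec:overview} we outline the argument and derive all the upper bounds from three lemmas. The two lemmas concerning lists are proved in Section~\ref{sec:lists}, and the third in Section~\ref{sec:sparse proof}.

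\section{Preliminaries}\label{sec:prelims}

After fixing notation, we describe the lexicographic patterns of a cycle in Section~\ref{sec:patterns}, introduce sparse colourings in Section~\ref{sec:sparse def} and record some known results in Section~\ref{sec:known}.

\subsection{Notation}

A \emph{colouring} is a map $\chi$ from the edge set of a graph to $\NN$. We write $K[V]$ for the complete graph on a set $V$, and $[k]=\{1,\dots,k\}$. The \emph{length} of a path is its number of edges. In an oriented graph, $u\to v$ means that the edge $uv$ is directed from $u$ to $v$. A graph is \emph{$s$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $s$. By removing such vertices one at a time, we see that an $s$-degenerate graph has an orientation with all out-degrees at most $s$.

\subsection{Lexicographic cycles}\label{sec:patterns}

Given an ordering $\sigma$ of $V(C_n)$, group the edges of $C_n$ according to their first endpoint. This splits the cycle into $r(\sigma)$ paths of length one or two, which we call \emph{blocks}. A colouring of $C_n$ is $\sigma$-lexicographic if and only if its colour classes are the blocks. The first vertex of $\sigma$ is the middle vertex of a block of length two, so
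\begin{equation}\label{eq:r}
\lceil n/2\rceil\le r(\sigma)\le n-1.
\end{equation}
If the cycle is $v_1v_2\dots v_n$, then the ordering $v_1,\dots,v_n$ attains the upper bound, and any ordering that starts with all the vertices of even index attains the lower bound.

\begin{definition}
Let $\bb=(b_1,\dots,b_k)\in\{1,2\}^k$. A \emph{$\bb$-path} is a path made up of consecutive monochromatic subpaths of lengths $b_1,\dots,b_k$ whose $k$ colours are distinct.
\end{definition}

\subsection{Sparse colourings}\label{sec:sparse def}

The following notion will be central for cycles of both parities.

\begin{definition}[Sparse edge sets]
A set of coloured edges is \emph{$s$-sparse} if it can be oriented so that every vertex has at most $s$ out-edges of each colour. A colouring of a complete graph is \emph{$s$-sparse} if the set of all its edges is.
\end{definition}

The union of an $s$-sparse set and an $s'$-sparse set is $(s+s')$-sparse. In an $s$-sparse colouring, any vertex set $X$ spans at most $s|X|$ edges of each colour. Consequently, an unused colour can always be found between two large sets.

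\begin{lemma}\label{lem:fresh}
Let $s,n\ge1$ and consider an $s$-sparse colouring of a complete graph. If $X$ and $Y$ are sets of at least $6sn$ vertices each and $F$ is a set of at most $n$ colours, then there are distinct $x\in X$ and $y\in Y$ with $\chi(xy)\notin F$.
\end{lemma}

\begin{proof}
Take disjoint sets $X'\subseteq X$ and $Y'\subseteq Y$ of size $3sn$. Of the $9s^2n^2$ edges between them, at most $|F|\cdot s\cdot6sn\le6s^2n^2$ have a colour in $F$.
\end{proof}

\subsection{Cycles in graphs and tournaments}\label{sec:known}

We start with a folklore fact (see, e.g., \cite[Section~2]{GMSW} for a version for general graphs).

\begin{lemma}\label{lem:heavy vertex}
Let $n\ge3$ and $N\ge2n$. In every colouring of $K_N$ with no rainbow $C_n$, some vertex is incident to at least $N/n^2$ edges of one colour.
\end{lemma}

\begin{proof}
Suppose not, and embed $C_n$ in $K_N$ uniformly at random. Given distinct edges $e$ and $f$ of $C_n$, choose an endpoint $x$ of $f$ outside $e$ and reveal the images of all vertices other than $x$. There remain more than $N/2$ choices for the image of $x$, and fewer than $N/n^2$ of them give $f$ the colour of $e$. The copy therefore fails to be rainbow with probability at most $\binom n2\cdot2/n^2<1$, a contradiction.
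\end{proof}

We also need the even cycle theorem and a result on oriented trees.

\begin{theorem}[Bondy--Simonovits~\cite{BS}]\label{thm:BS}
For $k\ge2$, every graph with $x$ vertices and more than $100kx^{1+1/k}$ edges contains $C_{2k}$.
\end{theorem}

\begin{theorem}[El Sahili~\cite{ElS}]\label{thm:ElS}
For $m\ge2$, every tournament on at least $3m-3$ vertices contains every oriented tree on $m$ vertices.
\end{theorem}

Finally, we use R\'edei's theorem that every tournament has a directed Hamilton path, and Tur\'an's theorem that a graph with $x$ vertices and average degree at most $D$ has an independent set of size at least $x/(D+1)$.

\section{The lower bounds}\label{sec:lower}

The lower bounds come from standard constructions for multicolour Ramsey numbers, the first of which goes back to~\cite{BE}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:odd} and~\ref{thm:even}]
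Let $n$ be odd. Start with a monochromatic $K_{n-1}$, and repeatedly join two copies of the current colouring by a complete bipartite graph in a new colour. With $q$ colours we reach $(n-1)2^{q-1}$ vertices without creating a monochromatic $C_n$. For $q=r(\sigma)-1$ there are too few colours for a rainbow or $\sigma$-lexicographic copy, so $\ER(C_n,\sigma)>(n-1)2^{r(\sigma)-2}$. By~\eqref{eq:r}, the choice $q=(n-1)/2$ works for all orderings simultaneously. Hence
\begin{equation}\label{eq:lower}
\ER(C_n)>(n-1)2^{(n-3)/2}\qquad\text{and}\qquad\ER^*(C_n)>(n-1)2^{n-3}.
\end{equation}

Now let $n$ be even and $q=n/2-1$. On the vertex set $\mathbb Z_q\times[q]$, give the edge between $(i,a)$ and $(j,b)$ the colour $i+j\in\mathbb Z_q$. Every component of colour $c$ lies in a set of the form $\{i,c-i\}\times[q]$, which has fewer than $n$ vertices. As only $q<n/2$ colours are used, \eqref{eq:r} shows that there is no canonical copy of $C_n$ for any ordering. Thus $\ER(C_n)>q^2$.
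\end{proof}

\section{Proof overview}\label{sec:overview}

Let us first see where the logarithm in the earlier bounds comes from. The proofs in~\cite{LR,GMSW} iterate a statement such as Lemma~\ref{lem:heavy vertex}. In the absence of a rainbow copy, one finds a popular colour and passes to a neighbourhood in that colour. Every step shrinks the vertex set by a factor polynomial in $n$, and a lexicographic copy needs linearly many steps. To prove Theorem~\ref{thm:odd} we can afford only a bounded number of such steps, and we will use just one. It provides a vertex $v$, a colour $c_0$ and a large set $V$ joined to $v$ in colour $c_0$. Any path in $V$ with the right pattern that avoids $c_0$ then closes up, through $v$, to a lexicographic cycle.

At this point we turn to the strategy of~\cite{AKMM}. There, a rainbow path between two vertices confines the edge joining them to a short list of colours, and a Ramsey theorem for colourings from lists completes the proof. We also use paths to produce lists, but our lists are attached to vertices. If a path cannot be continued from a vertex $x$, then the colours already on the path must account for almost everything that happens at $x$. The exceptions may be numerous, but they form a sparse set.

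\begin{definition}[Lists]
A \emph{$k$-list assignment} $\cL$ on a set $W$ gives each $x\in W$ a set $\cL(x)$ of at most $k$ colours. Given a colouring $\chi$ of $K[W]$, an edge $xy$ is \emph{listed} if $\chi(xy)\in\cL(x)\cap\cL(y)$, and \emph{unlisted} otherwise.
\end{definition}

\begin{lemma}[Focusing onto lists]\label{lem:focus}
Let $k\ge1$, let $\bb\in\{1,2\}^k$ satisfy $b_1+\dots+b_k\le n$, and let $c_0$ be a colour. Suppose that a colouring of $K[V]$ has no $\bb$-path avoiding the colour $c_0$. Then there are a set $W\subseteq V$ with $|W|\ge|V|/k$ and a $k$-list assignment on $W$ for which the set of unlisted edges of $K[W]$ is $3n$-sparse.
\end{lemma}

It matters that the lists have size $k$, rather than merely $O(k)$, since this determines the base of the exponential. The next lemma removes the listed edges, paying a factor close to $2$ for each entry of a list.

\begin{lemma}[Odd cycles in list colourings]\label{lem:list Ramsey}
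Let $n=2\ell+1\ge3$, $k,M\ge1$ and $s\ge0$ be integers. Consider a colouring of $K[W]$ with no monochromatic $C_n$, together with a $k$-list assignment for which the set of unlisted edges is $s$-sparse. If
\[
|W|\ge2M\cdot2^k(2kM)^{k/\ell},
\]
then the colouring is $(s+n)$-sparse on some set of $M$ vertices.
\end{lemma}

We are left with a sparse colouring, and here canonical cycles of either parity appear very early.

\begin{lemma}[Canonical cycles in sparse colourings]\label{lem:sparse}
Let $C_0=10^7$, and let $s\ge1$ and $n\ge20$ be integers. Every $s$-sparse colouring of the complete graph on $C_0sn$ vertices contains either
\begin{enumerate}[label={\rm(\roman*)}]
\item a rainbow copy of $C_n$, or
\item a $\sigma$-lexicographic copy of $C_n$ for every ordering $\sigma$ of $V(C_n)$.
\end{enumerate}
\end{lemma}

We now deduce the upper bounds from these three lemmas. Since all canonical Ramsey numbers are finite, any finite set of values of $n$ in Theorems~\ref{thm:odd} and~\ref{thm:even} can be absorbed into the constant $C$.

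\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $n=2\ell+1\ge21$, fix $\sigma$, and put $k=r(\sigma)-1$. Deleting the first vertex of $\sigma$ from $C_n$ removes one block and leaves a path made up of $k$ blocks. Let $\bb\in\{1,2\}^k$ list their lengths in order. Set
\[
M=4C_0n^2\qquad\text{and}\qquad N=8n^5M^3\,2^k=O\big(n^{11}2^{r(\sigma)}\big),
\]
and suppose for a contradiction that some colouring of $K_N$ has no $\sigma$-canonical copy of $C_n$.

By Lemma~\ref{lem:heavy vertex}, there are a vertex $v$, a colour $c_0$ and a set $V$ of at least $N/n^2$ vertices joined to $v$ in colour $c_0$. A $\bb$-path in $K[V]$ avoiding $c_0$ would form a $\sigma$-lexicographic cycle with $v$, so there is no such path. Lemma~\ref{lem:focus} gives a set $W$ with $|W|\ge N/n^3$ and a $k$-list assignment on $W$ whose unlisted edges form a $3n$-sparse set. As $k\le2\ell\le n$, we have
\[
|W|\ge8n^2M^3\,2^k=2M\cdot2^k(2nM)^2\ge2M\cdot2^k(2kM)^{k/\ell}.
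\]
By Lemma~\ref{lem:list Ramsey}, the colouring is $4n$-sparse on some set of $M=C_0\cdot4n\cdot n$ vertices. Lemma~\ref{lem:sparse} finds a $\sigma$-canonical copy of $C_n$ in this set, a contradiction. Hence $\ER(C_n,\sigma)\le N$.

The estimate for $\ER^*(C_n)$ follows from~\eqref{eq:r} and~\eqref{eq:lower}. The estimate for $\ER(C_n)$ follows from~\eqref{eq:lower} and the upper bound for an ordering with $r(\sigma)=(n+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put $N=200C_0n^2$, and assume that the even integer $n\ge20$ is large enough that $N^{2/n}\le2$. Consider a colouring of $K_N$ with no monochromatic $C_n$. By Theorem~\ref{thm:BS}, a monochromatic subgraph on $x\le N$ vertices has at most $50nx^{1+2/n}\le100nx$ edges. Every colour class is therefore $200n$-degenerate, so the colouring is $200n$-sparse. Lemma~\ref{lem:sparse} now shows that $\ER^*(C_n)\le N$.
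\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multicolour}]
Suppose that a $k$-colouring of a complete graph of the stated order has no monochromatic $C_n$. Give every vertex the list of all $k$ colours, and apply Lemma~\ref{lem:list Ramsey} with $s=0$ and $M=3kn$. We obtain an $n$-sparse $k$-colouring of $K_M$. This requires $\binom M2\le knM$, which is false.
\end{proof}

\section{Odd cycles and list colourings}\label{sec:lists}

We prove Lemma~\ref{lem:focus} in Section~\ref{sec:focus}. In Section~\ref{sec:layers} we show that a graph with no $C_n$ is locally bipartite apart from a sparse set of edges, and in Section~\ref{sec:weights} we use this to prove Lemma~\ref{lem:list Ramsey}.

\subsection{Focusing onto lists}\label{sec:focus}

As in~\cite[Section~6]{AKMM}, we try to build a path through a sequence of layers, chosen so that a path reaching one layer can always be continued to the next. Our layers are nested, and the lists are read off from the vertices that drop out.

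\begin{proof}[Proof of Lemma~\ref{lem:focus}]
We define sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_k$. For $j\in[k]$, let $U_j$ consist of those $x\in U_{j-1}$ with the following property.
\begin{itemize}
\item[$(*)$] For every set $L$ of at most $k$ colours and every set $B\subseteq V\setminus\{x\}$ of at most $n$ vertices, $K[V\setminus B]$ contains a monochromatic path of length $b_j$ from $x$ to a vertex of $U_{j-1}$ whose colour is not in $L$.
\end{itemize}

We claim that $U_k$ is empty. Otherwise, start at a vertex of $U_k$ and apply $(*)$ for $j=k,k-1,\dots,1$ in turn. At each step, let $L$ consist of $c_0$ and the colours used so far, and let $B$ consist of the vertices visited so far other than the current one. Read backwards, the resulting path is a $\bb$-path avoiding $c_0$, contrary to our assumption.

Hence there is $j\in[k]$ such that $W:=U_{j-1}\setminus U_j$ has size at least $|V|/k$. For each $x\in W$, fix sets $\cL(x)$ and $B(x)$ for which $(*)$ fails. Then $\cL$ is a $k$-list assignment on $W$.

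Consider an unlisted edge $xy$ of $K[W]$, with its endpoints named so that $c:=\chi(xy)\notin\cL(x)$. If $y\in B(x)$, orient the edge from $x$ to $y$. Every vertex receives at most $n$ out-edges in this way. If $y\notin B(x)$, then $b_j=2$, as otherwise the edge $xy$ would itself be a path as in $(*)$. Moreover, every $z\in W\setminus\{x,y\}$ with $\chi(yz)=c$ lies in $B(x)$, as otherwise $xyz$ would be such a path. So $y$ is incident to at most $n+1$ edges of colour $c$ in $K[W]$, and we orient the edge from $y$ to $x$. Altogether, each vertex has at most $2n+1\le3n$ out-edges of any one colour.
\end{proof}

\subsection{Distance layers}\label{sec:layers}

The next lemma is a form of the classical breadth-first search argument for finding cycles of a given length (see~\cite{BS,EFRS,V}). For odd cycles the proof is short, and we include it.

\begin{lemma}\label{lem:layers}
Let $n=2\ell+1\ge3$, let $G$ be a graph with no copy of $C_n$, and let $v\in V(G)$. For $0\le i\le\ell$, the set $D_i$ of vertices at distance exactly $i$ from $v$ induces an $n$-degenerate graph.
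\end{lemma}

\begin{proof}
Suppose that $G[D_i]$ has a connected subgraph $F$ of minimum degree greater than $n$. In a breadth-first search tree rooted at $v$, let $y$ be the common ancestor of all vertices of $F$ that is furthest from $v$. Then $y\in D_{i-j}$ for some $1\le j\le\ell$. Choose a child of $y$ whose subtree meets $F$, let $A$ be the set of vertices of $F$ in this subtree, and put $B=V(F)\setminus A$. By the choice of $y$, both $A$ and $B$ are non-empty.

Any $a\in A$ and $b\in B$ are joined in the tree by a path of length $2j$ with no interior vertex in $D_i$. Let $m=n-2j$, which is odd and satisfies $1\le m\le n-2$. As $G$ has no $C_n$, every path of length $m$ in $F$ has both its ends on the same side of the partition $(A,B)$.

Let $u$ and $u'$ be distinct vertices with a common neighbour $x$ in $F$. By the minimum degree condition, $F-\{u,u'\}$ has a path of length $m-1$ from $x$ to some vertex $z$. Both $u$ and $u'$ are then joined to $z$ by paths of length $m$. Thus any two vertices with a common neighbour in $F$ are on the same side.

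Since $F$ is connected, it has an edge $x_0x_1$ with $x_0\in A$ and $x_1\in B$. Extend this edge greedily to a path $x_0x_1\dots x_m$ in $F$. By the previous paragraph, $x_1,x_3,\dots,x_m$ all lie in $B$. So this path of length $m$ has its ends on different sides, a contradiction.
\end{proof}

\subsection{Removing the listed edges}\label{sec:weights}

Following~\cite{ACJMR}, we weight each vertex according to the number of colours it still has, and we eliminate one colour at a time from a slowly growing ball. In~\cite{ACJMR} this is done by keeping an independent set of the ball, at the cost of a factor of order $n$. We instead keep every other distance layer, at the cost of a factor of $2$. The edges inside the layers survive, but Lemma~\ref{lem:layers} lets us add them to the sparse set of unlisted edges.

\begin{proof}[Proof of Lemma~\ref{lem:list Ramsey}]
Put $\beta=(2kM)^{1/\ell}$. We maintain a set $X\subseteq W$ and lists $\cL(x)$ for $x\in X$, beginning with $X=W$ and the given lists. Both $X$ and the lists will only shrink, and `listed' always refers to the current lists. Define
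\[
w(x)=(2\beta)^{-|\cL(x)|}\qquad\text{and}\qquad w(Y)=\sum_{x\in Y}w(x)\quad\text{for }Y\subseteq X.
\]
Initially $w(X)\ge|W|(2\beta)^{-k}\ge2M$. For a colour $c$, let $G_c$ be the graph on $X$ formed by the listed edges of colour $c$.

Suppose that there are $v\in X$ and $c\in\cL(v)$ with
\begin{equation}\label{eq:step}
w\big(N_{G_c}(v)\big)\ge\frac{w(X)}{2kM}=\beta^{-\ell}w(X).
\end{equation}
We then perform the following step. Let $B_i$ be the set of vertices at distance at most $i$ from $v$ in $G_c$. By~\eqref{eq:step} we have $w(B_{\ell+1})\le\beta^\ell w(B_1)$, so there is $i\in[\ell]$ with $w(B_{i+1})\le\beta w(B_i)$. Split $B_i$ according to the parity of the distance from $v$, and let $S$ be a part of larger weight. Then
\begin{equation}\label{eq:gain}
2\beta\,w(S)\ge w(B_{i+1}).
\end{equation}
Delete the vertices of $B_{i+1}\setminus S$ from $X$, and delete $c$ from the list of every vertex of $S$.

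Each vertex of $S$ had $c$ in its list, because it is either $v$ or an endpoint of an edge of $G_c$. Its weight is therefore multiplied by $2\beta$, and by~\eqref{eq:gain} the total weight $w(X)$ does not decrease.

Next, consider an edge that survives the step and changes from listed to unlisted. It is an edge of the old graph $G_c$ with an endpoint in $S$. Its other endpoint lies in $B_{i+1}$ and was not deleted, so it is also in $S$. The distances of the two endpoints from $v$ have the same parity and differ by at most one, so they are equal, and they are at most $\ell$. By Lemma~\ref{lem:layers}, the edges that become unlisted in this step can be oriented with all out-degrees at most $n$. A vertex receives such out-edges of colour $c$ only in the step in which $c$ leaves its list. It follows that, at all times, the set of unlisted edges of $K[X]$ is $(s+n)$-sparse.

Every step decreases $\sum_{x\in X}|\cL(x)|$, so eventually~\eqref{eq:step} fails for all $v$ and $c$. Let $G$ be the graph of listed edges on $X$ at that time. Every $v\in X$ satisfies $w(v)\le1\le w(X)/(2M)$, and hence
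\[
w\big(\{v\}\cup N_G(v)\big)\le\frac{w(X)}{2M}+k\cdot\frac{w(X)}{2kM}=\frac{w(X)}{M}.
\]
If $I$ is a maximal independent set of $G$, then the sets $\{v\}\cup N_G(v)$ with $v\in I$ cover $X$. Therefore $|I|\ge M$. All edges of $K[I]$ are unlisted, so any $M$ vertices of $I$ are as required.
\end{proof}

\section{Canonical cycles in sparse colourings}\label{sec:sparse proof}

It remains to prove Lemma~\ref{lem:sparse}. Throughout this section we fix $s\ge1$, $n\ge20$, $N=10^7sn$, a colouring $\chi$ of $K_N$, and an orientation of $K_N$ in which each vertex has at most $s$ out-edges of each colour. We assume that there is \emph{no rainbow copy of $C_n$}, and we look for the lexicographic copies.

Let us sketch the argument first. A rainbow path is easy to extend along an out-edge, since each colour already used rules out at most $s$ choices. The difficulty is to turn around. If many vertices allow us to turn, by having in-edges of different colours, then a robust version of the rainbow focused graph of~\cite{AKMM} has many edges, and we obtain a rainbow cycle. So many vertices $v$ must have a single heavy colour $\lambda(v)$ on almost all their in-edges.

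Following~\cite{LS}, we call the remaining in-edges rogue. A large set with distinct heavy colours and no rogue edge contains all the lexicographic cycles. Rogue edges obstruct such sets, but they offer another way of turning around, much like the balanced and totally light edges in~\cite{AKMM}. These two effects cancel. Suppose that $s=1$ and that each vertex of a set $X$ has about $D$ rogue out-edges. We can then only guarantee rogue-free sets of size about $|X|/D$ in $X$, but we have about $D$ colours with which to turn. In total, $X$ contributes $\Omega(|X|)$ edges to a rainbow cycle, whatever the value of $D$. We add up these contributions over all dyadic values of $D$, and this is why only a constant factor is lost.

\begin{definition}[Robust rainbow focused graph]
A \emph{peak} is an ordered triple $(u,v,w)$ of vertices with $u\to v$, $w\to v$ and $\chi(uv)\ne\chi(wv)$. Let $\Gamma$ be the graph on $V(K_N)$ in which $uw$ is an edge if $(u,v,w)$ is a peak for more than $3sn$ vertices $v$.
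\end{definition}

\begin{claim}\label{clm:Gamma}
The graph $\Gamma$ has at most $7snN$ edges.
\end{claim}

\begin{proof}
Otherwise $\Gamma$ has a subgraph $\Gamma'$ of minimum degree at least $7sn$. Let $m=\lfloor(n-1)/2\rfloor$. We first find a cycle in $K_N$ consisting of $m$ \emph{marked} edges, which belong to $\Gamma$, and $n-2m\in\{1,2\}$ unmarked edges, which have distinct colours.

If $n$ is odd, take a path of length $m$ in $\Gamma'$, mark its edges, and join its ends. If $n$ is even, choose distinct vertices $a$ and $b$ of $\Gamma'$ and a path $P$ of length $m-2$ in $\Gamma'-b$ from $a$ to some vertex $a'$. Each of $a'$ and $b$ has at least $6sn$ neighbours in $\Gamma'$ outside $V(P)\cup\{b\}$. By Lemma~\ref{lem:fresh}, we may choose distinct such neighbours $z$ of $a'$ and $z'$ of $b$ with $\chi(zz')\ne\chi(ab)$. The path $P$ followed by $a'zz'ba$ is the desired cycle, with unmarked edges $zz'$ and $ba$.

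Now replace the marked edges one at a time. For a marked edge $uw$, we use a path $uvw$ such that $(u,v,w)$ is a peak, $v$ is not on the current cycle, and neither $\chi(uv)$ nor $\chi(wv)$ occurs on an unmarked edge. The two new edges are left unmarked. There are at most $n$ vertices and $n$ colours to avoid. Since $u\to v$ and $w\to v$, these exclude at most $n+2sn\le3sn$ vertices $v$, so a suitable peak exists. We end with a rainbow cycle of length $n$, a contradiction.
\end{proof}

\begin{definition}[Rogue edges]
Given a vertex set $U$ and a map $\lambda\colon U\to\NN$, an edge $u\to v$ of $K[U]$ is \emph{rogue} if $\chi(uv)\ne\lambda(v)$. We write $d(u)$ for the number of rogue out-edges of $u$ in $K[U]$. A set $Q\subseteq U$ is \emph{tame} if $\lambda$ is injective on $Q$ and $K[Q]$ has no rogue edge.
\end{definition}

\begin{claim}\label{clm:heavy}
There are a set $U$ of at least $N/4$ vertices and a map $\lambda\colon U\to\NN$ such that
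\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:heavy} every $v\in U$ has at least $N/5$ in-edges of colour $\lambda(v)$ in $K_N$;
\item\label{it:classes} $|\lambda^{-1}(c)|\le5s$ for every colour $c$;
\item\label{it:rogue} $d(u)\le600sn$ for every $u\in U$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{clm:Gamma}, the number of peaks is at most $2e(\Gamma)N+3snN^2\le17snN^2$.

Let $U'$ be the set of vertices of in-degree at least $N/4$. Any $N/2+1$ vertices include one of in-degree at least $N/4$, so $|U'|\ge N/2$. For $v\in U'$, let $\lambda(v)$ be a most frequent colour on the in-edges of $v$, and let $\rho^-(v)$ be the number of in-edges of $v$ with other colours. Each in-edge of $v$ differs in colour from at least $\rho^-(v)$ others. Hence $v$ is the middle vertex of at least $\rho^-(v)N/4$ peaks, and so
\[
\sum_{v\in U'}\rho^-(v)\le68snN.
\]
For $u\in U'$, let $\rho^+(u)$ be the number of $v\in U'$ with $u\to v$ and $\chi(uv)\ne\lambda(v)$. Then also $\sum_{u\in U'}\rho^+(u)\le68snN$. Therefore the set
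\[
U:=\{v\in U':\rho^-(v)+\rho^+(v)\le600sn\}
\]
has size at least $N/2-136N/600\ge N/4$, and we restrict $\lambda$ to it.

Property~\ref{it:rogue} holds as $d(u)\le\rho^+(u)$, and~\ref{it:heavy} holds as $N/4-600sn\ge N/5$. Finally, there are at most $sN$ edges of any colour $c$, and each vertex of $\lambda^{-1}(c)$ is the head of at least $N/5$ of them. This gives~\ref{it:classes}.
\end{proof}

From now on, $U$ and $\lambda$ are as in Claim~\ref{clm:heavy}. The pieces from which we assemble a rainbow cycle are directed paths that finish with a turn.

\begin{definition}[Strands]
A \emph{strand of size $t\ge0$} is a path $u_1\dots u_tab$ in $K[U]$ such that $u_1\to\dots\to u_t\to a$ is a directed path with no rogue edge, and the $t+3$ colours
\[
\lambda(u_1),\dots,\lambda(u_t),\ \lambda(a),\ \chi(ab),\ \lambda(b)
\]
are distinct. These colours form the \emph{palette} of the strand.
\end{definition}

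The edges of a strand use each colour of its palette exactly once, except for the values of $\lambda$ at its two ends, which are not used. Strands with disjoint palettes are vertex-disjoint.

\begin{claim}\label{clm:strands}
In any family of strands with pairwise disjoint palettes, the sizes sum to less than $n$.
\end{claim}

\begin{proof}
Suppose not. Discard the strands of size $0$, and let $t_1,t_2,\dots$ be the sizes of the others. Let $q$ be minimal with $\sum_{i\le q}(t_i+4)\ge n$, and keep only the first $q$ strands. Then $5(q-1)<n$, and so $4q<4n/5+4\le n$. Deleting the first vertex of a strand of positive size leaves a strand with a smaller palette. We may therefore reduce the sizes, now allowing size $0$, until
\[
\sum_{i=1}^q(t_i+4)=n.
\]

Let $x_i$ and $y_i$ be the first and last vertices of the $i$th strand, with indices taken modulo $q$. For $i=1,\dots,q$ in turn, we join $y_i$ to $x_{i+1}$ by a path $y_izz'x_{i+1}$ through two new vertices, such that
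\[
\chi(y_iz)=\lambda(y_i),\qquad\chi(z'x_{i+1})=\lambda(x_{i+1}),
\]
and $\chi(zz')$ lies in none of the palettes and has not been used before. At most $n$ vertices and $n$ colours have to be avoided. By Claim~\ref{clm:heavy}\ref{it:heavy}, there are at least $N/5-n\ge6sn$ candidates for each of $z$ and $z'$, so Lemma~\ref{lem:fresh} provides such a path.

The result is a cycle of length $\sum_{i\le q}\big((t_i+1)+3\big)=n$. It uses every colour of every palette exactly once, together with $q$ further distinct colours. So it is rainbow, a contradiction.
\end{proof}

We can now carry out the summation over scales described at the start of the section.

\begin{claim}\label{clm:tame}
There is a tame set of size $6n$.
\end{claim}

\begin{proof}
We first make $\lambda$ injective. Independently for each colour $c$, select at most one vertex of $\lambda^{-1}(c)$, in such a way that each vertex is selected with probability $1/(5s)$. This is possible by Claim~\ref{clm:heavy}\ref{it:classes}. Conditioned on $u$ being selected, the expected number of rogue out-edges from $u$ to selected vertices is at most $d(u)/(5s)$. By Markov's inequality, this number is at most $d(u)/s$ with probability at least $4/5$. Keeping only the selected vertices for which this bound holds, and taking expectations, we find a set $U^*\subseteq U$ with
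\[
|U^*|\ge\frac45\cdot\frac{|U|}{5s}\ge\frac N{25s}=4\cdot10^5\,n
\]
such that $\lambda$ is injective on $U^*$ and each $u\in U^*$ has at most $d(u)/s$ rogue out-edges in $K[U^*]$. We stress that $d(u)$ still counts rogue out-edges in the whole of $K[U]$.

Let $I=\{i\ge1:2^i\le6n\}$, so that $\sum_{i\in I}2^i\le12n$. By Claim~\ref{clm:heavy}\ref{it:rogue}, the sets
\[
V_0=\{u\in U^*:d(u)<200s\}\quad\text{and}\quad V_i=\{u\in U^*:100\cdot2^is\le d(u)<200\cdot2^is\}\quad(i\in I)
\]
partition $U^*$. On any subset of $V_i$, the rogue edges form a graph of average degree at most $400\cdot2^i$. By Tur\'an's theorem, for all $i\in I\cup\{0\}$,
\begin{equation}\label{eq:turan}
\text{every $X\subseteq V_i$ has a tame subset of size at least }\frac{|X|}{500\cdot2^i}.
\end{equation}
In particular, we are done if $|V_0|\ge3000n$. We assume otherwise and derive a contradiction to Claim~\ref{clm:strands}.

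For $i\in I$ put $h_i=\lfloor|V_i|/(2000\cdot2^i)\rfloor$. Then
\begin{equation}\label{eq:total}
\sum_{i\in I}2^ih_i\ge\frac{|U^*|-3000n}{2000}-12n>100n.
\end{equation}
We go through the indices $i\in I$ with $h_i\ge1$ \emph{in increasing order}. For each of them we choose $2^i$ triples $(Q,a,b)$, one after another, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:Q} $Q\cup\{a\}$ is a tame subset of $V_i$, disjoint from the corresponding sets of the earlier triples. Moreover, $|Q|=h_i$ and $u\to a$ for all $u\in Q$.
\item\label{it:turn} We have $b\in U\setminus\{a\}$. The three \emph{turning colours} $\lambda(a)$, $\chi(ab)$ and $\lambda(b)$ are distinct, and none of them is a turning colour of an earlier triple.
\end{enumerate}

To see that this can be done, suppose that we are about to choose a triple for the index $i$, and let $\Phi$ be the set of turning colours so far. At most $2^{i+1}-1$ triples have been chosen, so $|\Phi|+1\le6\cdot2^i$. Remove from $V_i$ the vertices of the earlier sets $Q\cup\{a\}$ and the vertices $u$ with $\lambda(u)\in\Phi$. The number of vertices that remain is at least
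\[
2000\cdot2^ih_i-2^i(h_i+1)-6\cdot2^i\ge1000\cdot2^ih_i.
\]
By~\eqref{eq:turan}, they include a tame set of size $2h_i$. Some vertex $a$ of this set has at least $h_i$ in-neighbours in it, and we let $Q$ consist of $h_i$ of them. This gives~\ref{it:Q}, and $\lambda(a)\notin\Phi$.

As $a\in V_i$, there are at least $100\cdot2^is$ rogue edges $a\to b$ with $b\in U$. Any given colour equals $\chi(ab)$ for at most $s$ of them, and equals $\lambda(b)$ for at most $5s$ of them. Since $6s(|\Phi|+1)\le36\cdot2^is$, we can choose $b$ so that neither $\chi(ab)$ nor $\lambda(b)$ lies in $\Phi\cup\{\lambda(a)\}$. Also $\chi(ab)\ne\lambda(b)$, because the edge is rogue. This gives~\ref{it:turn}.

At the end there are at most $12n$ triples, and hence at most $36n$ turning colours. From each set $Q$, delete every vertex $u$ for which $\lambda(u)$ is a turning colour of some triple. As $\lambda$ is injective on $U^*$, at most $36n$ vertices are deleted in total. By~\eqref{eq:total}, more than $n$ vertices remain in the sets $Q$.

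For each triple, take a directed Hamilton path of what is left of $Q$ (possibly the empty path) and append $a$ and $b$. By~\ref{it:Q}, \ref{it:turn} and the deletions just made, we obtain strands with pairwise disjoint palettes. Their sizes sum to more than $n$, contradicting Claim~\ref{clm:strands}.
\end{proof}

Finally, as in~\cite{AKMM}, lexicographic cycles correspond to acyclically oriented ones.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
If there is no rainbow $C_n$, then Claim~\ref{clm:tame} gives a tame set $Q$ of size $6n$. Let $\sigma$ be any ordering of $V(C_n)$, and orient every edge of $C_n$ towards its first endpoint in $\sigma$. Both edges at the first vertex $x$ of $\sigma$ point to $x$, and $C_n-x$ is an oriented path on $n-1$ vertices.

Some $v\in Q$ has at least $3n$ in-neighbours in $Q$. By Theorem~\ref{thm:ElS}, they span a copy of the oriented path $C_n-x$. Mapping $x$ to $v$ completes a copy of the oriented cycle inside $Q$. Since $Q$ is tame, the colour of each edge of this copy is the value of $\lambda$ at its head, and $\lambda$ is injective on the copy. Two edges therefore have the same colour precisely when they have the same first endpoint in $\sigma$. So the copy is $\sigma$-lexicographic, as required.
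\end{proof}

\end{document}
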